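# Critical points of Matérn fields: on exponential tails and concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kac–Rice formula gives the mean number of critical points of a Gaussian field, but little is known about the upper tail of this number in dimension two or higher. The general theorems on its $p$th moment require $p+1$ derivatives. For the Matérn fields of spatial statistics they therefore stop at a finite order.

We determine the order of the tail for every field of Matérn type with smoothness $\nu>2$, in every dimension. In a region made of $n$ unit cubes, the probability of at least $t\ge Cn$ critical points lies between $e^{-Ct}$ and $e^{-ct}$. The same holds for the zeros of vector fields with $\nu>1$. For stationary fields we deduce that the numbers of critical points and of excursion components in a cube of side $L$ concentrate at the optimal speed $L^d$. The proof adapts the layered description of Matérn fields that Szabo and Zhu developed for Vecchia approximations.

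## 1. Introduction

### 1.1 Background and related work

The critical points of a random field $f$ on $\mathbb R^d$ include its peaks, and their number controls the topology of its excursion sets. The mean number is given by the Kac–Rice formula [2]; see [7] for Matérn fields. Higher factorial moments are given by integrals that are singular where points collide, and deciding whether they are finite is a long-standing problem.

On the line, Cuzick [8] studied all moments of the number of zeros under local nondeterminism. Malevich and Volodina [16] gave spectral conditions for finite factorial moments of the zeros of certain vector fields. For critical points in dimension $d\ge2$, the second moment was treated in [10, 11] and the third in [4]. Gass and Stecconi [13] and Ancona and Letendre [1] then proved that the $p$th moment is finite for non-degenerate fields of class $C^{p+1}$. For a Matérn field of smoothness $\nu$ this requires $\nu>p+1$. For the popular choice $\nu=5/2$, their theorems cover only the mean.

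Less is known about tails. Basu, Dembo, Feldheim and Zeitouni [3] proved exponential concentration for zeros of a class of analytic processes on the line. Priya [20] obtained overcrowding estimates for zeros and nodal length of smooth fields. For the number of nodal components, Nazarov and Sodin proved exponential concentration for spherical harmonics [17] and a law of large numbers for general stationary fields [18]. Beliaev, Muirhead and Rivera [5] bounded the lower deviations for fields with decaying correlations. Upper deviations require control of small regions containing many components, which for eigenfunctions comes from deterministic estimates.

Two questions remain for fields of finite smoothness.

- **Q1** Does the number of critical points have moments of all orders, and how fast does its tail decay?
- **Q2** Do the numbers of critical points and of excursion components in a large cube concentrate exponentially in the volume?

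Our starting point comes from a different subject. Szabo and Zhu [21] analyse Vecchia approximations through conditional distributions. They arrange the sites in layers of geometrically decreasing mesh $r$. Given its values on a norming set from earlier layers, the Matérn field is essentially a polynomial plus an innovation of size $r^\nu$. A joint law can then be handled one conditional factor at a time. They use this to obtain posterior contraction rates and do not consider zeros or critical points.

### 1.2 Our contributions

We answer both questions for fields of Matérn type, defined in Section 2.

#### 1.2.1 Tail bounds

Let $\nu>2$ and let $N(D)$ count the critical points in a union $D$ of $n$ unit cubes. Theorem 2 gives
$$\Pr\big(N(D)>C(n+t)\big)\le3e^{-t},\qquad \Pr\big(N(D)\ge t\big)\ge e^{-Ct}\qquad(t\ge1).$$
Hence $(\mathbb EN(D)^p)^{1/p}\asymp n+p$ for all $p\ge1$. The condition $\nu>p+1$ is thus replaced by $\nu>2$, which is needed for the Hessian to exist. To our knowledge, for these fields in dimension $d\ge2$, neither an exponential moment nor the finiteness of all moments of the critical point count was known.

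#### 1.2.2 Concentration

For stationary fields, Theorem 3 shows that a deviation of order $L^d$ in a cube of side $L$ has probability between $e^{-CL^d}$ and $e^{-cL^d}$. This holds for critical points and for components of excursion sets.

#### 1.2.3 Method

We add zeros one at a time. Each new zero is placed in the largest dyadic cube that stays away from the previous ones. On that cube the field is a polynomial of fixed degree plus an innovation, as in [21]. Bézout's theorem controls the polynomial, however large or degenerate it is, and the innovation puts it in general position. The degree does not grow with the order of the moment, so no additional derivatives are needed.

Several other ingredients are borrowed. Counting by piecewise polynomial approximation and Bézout's theorem is Yomdin's method [23]. Our Innovation condition is a form of local nondeterminism [8, 19], and perturbing one point at a time recalls the work of Kaloshin and Hunt [14]. The square sum in our Layered condition is of the kind studied by Dorronsoro [9]. The barrier construction, and the use of stability together with Gaussian concentration, follow Nazarov and Sodin [17]. The main new step is the recursion in Lemma 8.

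### 1.3 Notation

#### 1.3.1 Fields and zeros

Throughout, $F:\mathbb R^d\to\mathbb R^d$ is a centered Gaussian field with $C^1$ paths and Cameron–Martin space $\mathbb H$. The number of its zeros in $D$ is $N(D)$. For a square matrix, $\|\cdot\|$ is the operator norm and $\lambda(\cdot)$ is the least singular value. A zero $x$ of a map $u$ is *regular* if $\lambda(\nabla u(x))>0$.

#### 1.3.2 Cubes and trees

Dyadic cubes $Q$ are half-open and have side $r_Q\in\{1,\frac12,\frac14,\dots\}$. We write $cQ$ for the concentric dilate. We fix a family $\mathcal S$ of $n\ge1$ unit dyadic cubes, with union $D$. A *tree* is a finite family of dyadic cubes in $D$ that contains $\mathcal S$ and the parent of each of its cubes of side less than one.

#### 1.3.3 Other notation

The $L^2$-Sobolev space on $\mathbb R^d$ is $H^s$. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on the dimension and the parameters of the standing assumptions, unless stated otherwise. They never depend on $D$.

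### 1.4 Organization of the paper

Section 2 defines the fields. Section 3 isolates the two properties that we use, and Section 4 derives their consequences for zeros. The theorems are in Section 5 and their limitations in Section 6. The Supplementary Material states the external results we need and contains all proofs.

## 2. Fields of Matérn type

Let $Z$ be the centered stationary Gaussian field with spectral density $(1+|\omega|^2)^{-\nu-d/2}$, and let $K_\nu$ be its covariance kernel. A centered Gaussian field $f$ with kernel $K$ is *of Matérn type with smoothness $\nu$* if, for some $c_K\ge1$, both
$$c_KK_\nu-K\qquad\text{and}\qquad K-c_K^{-1}K_\nu$$
are positive semidefinite. Equivalently, its Cameron–Martin space is $H^{\nu+d/2}$ with an equivalent norm.

The class contains every stationary field whose spectral density lies between two positive multiples of that of $Z$. It also contains non-stationary fields. Such a field has a $C^j$ version for each integer $j<\nu$. Its restrictions to affine subspaces are of Matérn type with the same $\nu$ and uniform constants.

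We consider two cases, each with an exponent $\alpha>1$.

- **(C) Critical points.** $F=\nabla f$, where $f$ is of Matérn type with $\nu>2$. Here $\alpha=\nu-1$.
- **(Z) Zeros.** $F$ has $d$ independent components of Matérn type with $\nu>1$. Here $\alpha=\nu$.

## 3. Layered polynomial structure

### 3.1 Interpolation on norming sets

Fix a degree $l\ge1$ and let $A=\{k/(l+1):k\in\mathbb N_0^d,\ |k|_1\le l\}$. This set is unisolvent for polynomials of degree at most $l$. It is therefore a norming set: $\sup_{[0,1]^d}|P|\lesssim\max_A|P|$ for these polynomials.

Let $I_Qu$ be the polynomial map that interpolates $u$ on the rescaled copy of $A$ in $Q$. For $\alpha>1$ define the seminorm
$$M_Q(u)=r_Q^{1-\alpha}\sup_Q\|\nabla(u-I_Qu)\|.$$
The norming property gives $\sup_Q\|\nabla I_Qu\|\lesssim r_Q^{-1}\sup_Q|u|$. Apply this after subtracting from $u$ either its value at a point of $Q$ or its Taylor polynomial of degree $l$. This yields
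$$M_Q(u)\lesssim r_Q^{1-\alpha}\sup_Q\|\nabla u\|,\qquad M_Q(u)\lesssim r_Q^{l+1-\alpha}\sup_Q|\nabla^{l+1}u|.\tag{1}$$

### 3.2 The Layered and Innovation conditions

The first condition says that on each layer $F$ is a polynomial up to an error of order $r^\alpha$.

**Condition 1 (Layered).** *There is $C_0$ such that $\mathbb EM_Q(F)^2\le C_0$ for every dyadic $Q$, and $\sum_QM_Q(h)^2\le C_0\|h\|_{\mathbb H}^2$ for every $h\in\mathbb H$.*

The second says that an amount $r^\alpha$ of randomness remains on a cube after conditioning on the field away from it.

**Condition 2 (Innovation).** *For every dyadic $Q$ there is a linear map $v\mapsto h_{Q,v}$ from $\mathbb R^d$ to $\mathbb H$ such that $h_{Q,v}=r_Q^\alpha v$ on $Q$, $h_{Q,v}=0$ outside $2Q$, and*
$$C_0^{-1}|v|\le\|h_{Q,v}\|_{\mathbb H}\le C_0|v|,\qquad\sum_{Q'}M_{Q'}(h_{Q,v})\le C_0|v|.$$

**Lemma 1.** *In cases (C) and (Z), both conditions hold with $l=\lceil\alpha+d\rceil$.*

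We assume the two conditions from now on. Condition 2 provides, for each $Q$, a decomposition
$$F=F_0+h_{Q,\xi},\tag{2}$$
where $\xi\in\mathbb R^d$ is independent of $F_0$ and has density proportional to $\exp(-\|h_{Q,v}\|_{\mathbb H}^2/2)$.

**Lemma 2.** *Almost surely all zeros of $F$ are regular, so bounded sets contain finitely many. A given Lebesgue null set almost surely contains no zero.*

Individual cubes may be rough, but along a tree the errors are bounded on average.

**Lemma 3.** *There is $C_1$ such that, for every $y\ge0$, the event*
$$\Omega_y=\Big\{\sum_{Q\in T}M_Q(F)^2\le C_1(|T|+y)\ \text{ for all trees }T\Big\}$$
*has probability at least $1-e^{-y}$.*

## 4. Probabilistic properties of zeros

### 4.1 Perturbed polynomial systems

The next two lemmas are deterministic. In both, $P:\mathbb R^d\to\mathbb R^d$ is a polynomial map of degree at most $l$, and the constants do not depend on its coefficients.

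**Lemma 4.** *There are $c_*$ and $N_0$, depending only on $d$ and $l$, with the following property. Let $u$ be $C^1$ and let $\|\nabla(u-P)\|\le\mu$ on a cube, where $\mu>0$. Then the cube contains at most $N_0$ zeros of $u$ with $\lambda(\nabla u)\ge c_*\mu$.*

**Lemma 5.** *Let $\|\nabla(u-P)\|\le M$ and $|u-P|\le\sqrt d\,M$ on $[0,1)^d$. Then*
$$\int_{\mathbb R^d}\ \sum_{\substack{y\in[0,1)^d:\ u(y)=-v\\ \lambda(\nabla u(y))>0}}\Big(1+\frac1{\lambda(\nabla u(y))}\Big)\frac{dv}{(1+|v|)^{d+1}}\lesssim(1+M)^{2d+1}.$$

### 4.2 Separated zeros

Put $\kappa=(2^{d+1}C_1)^{1/2}$. The *scale* $\rho(x)$ of a regular zero $x$ is the largest $r\in\{1,\frac12,\dots\}$ such that
$$c_*\kappa\,r^{\alpha-1}\le\lambda(\nabla F(x)).$$
A finite set $X$ of regular zeros in $D$ is *separated* if
$$|x-x'|_\infty>2\max\{\rho(x),\rho(x')\}\qquad\text{for all distinct }x,x'\in X.$$
To such a set we attach the tree
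$$T(X)=\mathcal S\cup\{Q\subset D:\ x\in3Q\text{ and }\rho(x)\le r_Q\text{ for some }x\in X\}.$$
Let $T^+(X)$ consist of the cubes of $T(X)$ and all their children. We measure the size of the tree by
$$W(X)=n+\sum_{r\in\{1,1/2,\dots\}}r^{-d}\,\mathrm{vol}\Big(\bigcup_{x\in X:\ \rho(x)\le r}\big(x+[-2r,2r]^d\big)\Big).$$
If $x\in3Q$, then $Q\subset x+[-2r_Q,2r_Q]^d$. Hence
$$|T(X)|\le W(X),\qquad|T^+(X)|\le(1+2^d)W(X).\tag{3}$$

It is enough to control $W$ on separated sets.

**Lemma 6.** *Almost surely on $\Omega_y$, there is a separated set $X$ with $N(D)\lesssim W(X)+y$.*

For $x\in D\setminus X$, the *entry cube* $B(x;X)$ is the largest dyadic cube $B\ni x$ with $3B\cap X=\emptyset$. Put $\theta_0=4^{-d}(\alpha-1)\ln2$.

**Lemma 7.** *Let $X\cup\{x\}$ be separated, $x\notin X$, and $B=B(x;X)$. Then $B\in T^+(X)$ and $B\in T(X\cup\{x\})$. For $0\le\theta\le\theta_0$,*
$$e^{\theta[W(X\cup\{x\})-W(X)]}\lesssim1+\frac{r_B^{\alpha-1}}{\lambda(\nabla F(x))}.$$

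### 4.3 Adding one zero at a time

Let $\mathbf x=(x_1,\dots,x_k)$ be an ordering of a separated set $X$, and put $B_i=B(x_i;\{x_1,\dots,x_{i-1}\})$. These cubes belong to $T(X)$ by Lemma 7. They are distinct, because $x_i\in B_i$ and $x_i\notin3B_j$ for $j>i$. Define
$$w_\theta(\mathbf x)=\exp\Big(\theta W(X)-\sum_{i=1}^kM_{B_i}(F)\Big),\qquad\Phi_k(\theta)=\mathbb E\sum_{\mathbf x}w_\theta(\mathbf x).$$
The last sum runs over all orderings of all separated sets of size $k$. In particular $\Phi_0(\theta)=e^{\theta n}$.

**Lemma 8.** *For $k\ge0$, $0\le\theta\le\theta_0$ and $\eta>0$,*
$$\Phi_{k+1}(\theta)\le C\eta^{-1}\Phi_k(\theta+\eta).$$
*Consequently $\Phi_k(\theta_0/2)\le(Ck)^ke^{\theta_0n}$ for $k\ge1$.*

A new zero can enter through about $W(X)$ cubes, and each of them contributes a bounded amount. The factor $W(X)$ is then absorbed by raising $\theta$ slightly.

## 5. Tails and concentration

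### 5.1 Exponential tails

**Theorem 1.** *Under Conditions 1 and 2 there is $C=C(d,\alpha,l,C_0)$ such that, for every union $D$ of $n$ unit dyadic cubes and every $t\ge0$,*
$$\Pr\big(N(D)>C(n+t)\big)\le3e^{-t}.$$

For fields of Matérn type this order is exact, which answers Q1.

**Theorem 2.** *In cases (C) and (Z), the bound of Theorem 1 holds, and*
$$\Pr\big(N(D)\ge t\big)\ge e^{-Ct}\quad(t\ge1),\qquad\big(\mathbb EN(D)^p\big)^{1/p}\asymp n+p\quad(p\ge1).$$
*The constants depend only on $d,\nu,c_K$. In case (C), fix also a level $\tau\in\mathbb R$. Then the lower tail bound holds, with $C$ depending also on $\tau$, for the number of components of $\{f>\tau\}$ whose closure lies in a given open unit cube.*

**Corollary 1.** *Let $G:\mathbb R^d\to\mathbb R^m$, with $m<d$, have independent components of Matérn type with $\nu>1$. Let $V$ be the $(d-m)$-dimensional volume of the set of points in $(0,1)^d$ where $G=0$ and $\nabla G$ has rank $m$. Then $\mathbb Ee^{cV}<\infty$ for some $c>0$.*

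### 5.2 Concentration in large cubes

Now let $f$ be stationary and of Matérn type with $\nu>2$. Fix an integer $b\ge1$ and put $\Lambda=[0,b]^d$. For $z\in\mathbb Z^d$ let $f_z=f(bz+\cdot)\in C^2(\Lambda)$. Let $N_\Lambda(g)$ count the critical points of $g$ in the interior of $\Lambda$.

**Lemma 9.** *Let $0\le G\le N_\Lambda$ be a functional on $C^2(\Lambda)$, and let $\varepsilon>0$. There is $c=c(f,G,b,\varepsilon)>0$ such that the following hold for every finite $I\subset\mathbb Z^d$.*

(a) *If $G$ is almost surely lower semicontinuous at $f_0$, then*
$$\Pr\Big(\sum_{z\in I}G(f_z)<(\mathbb EG(f_0)-\varepsilon)|I|\Big)\le e^{-c|I|}.$$

(b) *If $G$ is almost surely upper semicontinuous at $f_0$, then*
$$\Pr\Big(\sum_{z\in I}G(f_z)>(\mathbb EG(f_0)+\varepsilon)|I|\Big)\le4e^{-c|I|}.$$

Part (b) is where the exponential tail is needed. The lemma leads to the answer to Q2.

**Theorem 3.** *Let $f$ be stationary and of Matérn type with $\nu>2$, and fix $\tau\in\mathbb R$. Let $N_L$ be either the number of critical points in $[0,L)^d$, or the number of components of $\{f>\tau\}$ whose closure lies in $(0,L)^d$. Then $\mu=\lim L^{-d}\mathbb EN_L$ exists in $(0,\infty)$. For every $\varepsilon>0$ there are $c,C>0$, depending on $f,\tau,\varepsilon$, such that for all large integers $L$,*
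$$e^{-CL^d}\le\Pr\big(|N_L-\mu L^d|>\varepsilon L^d\big)\le e^{-cL^d}.$$

Applying the theorem to $f$ and $-f$ with $\tau=0$ gives the same conclusion for the number of nodal domains.

## 6. Discussion

### 6.1 The role of smoothness

In [1, 13] the field is interpolated at all $p$ points at once, so the required smoothness grows with $p$. Here roughness helps, since it supplies a new innovation on every cube. The threshold in case (C) cannot be lowered in general: for $d=1$ and $1<\nu\le2$, Rice's formula gives the Matérn process an infinite mean number of critical points.

### 6.2 Further extensions

Condition 2 requires compactly supported Cameron–Martin functions. Our results therefore do not cover analytic fields, such as the Bargmann–Fock field or random plane waves. We also do not identify the constants in the exponents, and we do not claim that Corollary 1 gives the true order of the tail of the volume.

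## References

[1] M. Ancona and T. Letendre. Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields. *Anal. PDE*, 2025.

[2] J.-M. Azaïs and M. Wschebor. *Level Sets and Extrema of Random Processes and Fields.* Wiley, 2009.

[3] R. Basu, A. Dembo, N. Feldheim and O. Zeitouni. Exponential concentration for zeroes of stationary Gaussian processes. *Int. Math. Res. Not.*, 2020.

[4] D. Beliaev, M. McAuley and S. Muirhead. A central limit theorem for the number of excursion set components of Gaussian fields. *Ann. Probab.*, 2024.

[5] D. Beliaev, S. Muirhead and A. Rivera. A covariance formula for topological events of smooth Gaussian fields. *Ann. Probab.*, 2020.

[6] V. I. Bogachev. *Gaussian Measures.* AMS, 1998.

[7] D. Cheng. Smooth Matérn Gaussian random fields: Euler characteristic, expected number and height distribution of critical points. *Statist. Probab. Lett.*, 2024.

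[8] J. Cuzick. Local nondeterminism and the zeros of Gaussian processes. *Ann. Probab.*, 1978.

[9] J. R. Dorronsoro. A characterization of potential spaces. *Proc. Amer. Math. Soc.*, 1985.

[10] A. I. Elizarov. On the variance of the number of stationary points of a homogeneous Gaussian field. *Theory Probab. Appl.*, 1985.

[11] A. Estrade and J. Fournier. Number of critical points of a Gaussian random field: condition for a finite variance. *Statist. Probab. Lett.*, 2016.

[12] H. Federer. *Geometric Measure Theory.* Springer, 1969.

[13] L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. *Probab. Theory Related Fields*, 2024.

[14] V. Kaloshin and B. Hunt. Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I. *Ann. of Math.*, 2007.

[15] K. Kurdyka and A. Parusiński. Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. *Adv. Stud. Pure Math.* 43, 2006.

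[16] T. L. Malevich and L. N. Volodina. Some finiteness conditions for factorial moments of the number of zeros of Gaussian field zeros. *Theory Probab. Appl.*, 1993.

[17] F. Nazarov and M. Sodin. On the number of nodal domains of random spherical harmonics. *Amer. J. Math.*, 2009.

[18] F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. *J. Math. Phys. Anal. Geom.*, 2016.

[19] L. D. Pitt. Local times for Gaussian vector fields. *Indiana Univ. Math. J.*, 1978.

[20] L. Priya. Overcrowding estimates for zero count and nodal length of stationary Gaussian processes. Preprint, 2020.

[21] B. Szabo and Y. Zhu. Vecchia Gaussian processes: on probabilistic and statistical properties. arXiv:2410.10649.

[22] A. van der Vaart and H. van Zanten. Information rates of nonparametric Gaussian process methods. *J. Mach. Learn. Res.*, 2011.

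[23] Y. Yomdin. Global bounds for the Betti numbers of regular fibers of differentiable mappings. *Topology*, 1985.

---

# Supplementary Material

Section A lists the results we quote. Sections B–D contain the proofs, in the order of the statements.

## A. Background on Gaussian measures and polynomials

The first three facts are standard for centered Gaussian measures [6].

**(G1)** If $\Psi$ is measurable and $|\Psi(u+h)-\Psi(u)|\le a\|h\|_{\mathbb H}$ for all $u$ and all $h\in\mathbb H$, then $\Pr(\Psi(F)>\mathbb E\Psi(F)+at)\le e^{-t^2/2}$.

**(G2)** If $E$ is a symmetric Borel set and $h\in\mathbb H$, then $\Pr(F-h\in E)\ge e^{-\|h\|_{\mathbb H}^2/2}\Pr(F\in E)$.

**(G3)** The $L^p$ norms of a continuous seminorm of a Gaussian field are equivalent, with constants depending only on $p$. Increasing the covariance in the positive semidefinite order increases these norms. It also decreases the probability that the seminorm is at most $\varepsilon$.

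**(G4)** The Matérn field satisfies $\Pr(\sup_{[0,1]^d}|Z|\le\varepsilon)\ge\exp(-C\varepsilon^{-d/\nu})$ for $0<\varepsilon\le1$ [22].

**(P1)** (Area formula [12].) For a $C^1$ map $u$ between subsets of $\mathbb R^j$ and a Borel function $\varphi\ge0$,
$$\int\sum_{y:\,u(y)=v}\varphi(y)\,dv=\int\varphi\,|\det\nabla u|\,dy.$$

**(P2)** (Bézout.) A system of $j$ polynomial equations of degree at most $l$ in $j$ real variables has at most $l^j$ regular solutions.

**(P3)** (Quasi-convex decomposition with parameters [15].) Let $\Gamma\subset\mathbb R^m\times\mathbb R^p$ be semialgebraic. There are $N_0,L_0$ such that every fibre $\Gamma_t\subset\mathbb R^m$ is a union of at most $N_0$ sets with the following property: any two points $z,z'$ of one set can be joined within it by a piecewise $C^1$ arc of length at most $L_0|z-z'|$.

## B. Proofs of the lemmas in Section 3

### B.1 Proof of Lemma 1

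**Step 1: frequency pieces.** On a cube $q$ of side $r$, the Sobolev embedding gives
$$\sup_q|v|^2\lesssim\sum_{p=0}^dr^{2p-d}\int_q|\nabla^pv|^2.\tag{B.1}$$
Suppose $v\in L^2$ has spectrum in $\{|\omega|\le2^j\}$. Summing (B.1) over the cubes of side $2^{-\max(i,j)}$ gives
$$\sum_{r_Q=2^{-i}}\sup_Q|v|^2\lesssim2^{d\max(i,j)}\|v\|_2^2.\tag{B.2}$$
Below, a subscript $j$ denotes the restriction of the spectrum to $\{2^{j-1}<|\omega|\le2^j\}$, or to $\{|\omega|\le1\}$ when $j=0$.

**Step 2: the square sum.** In both cases $\|h\|_{H^{\alpha+d/2}}\lesssim\|h\|_{\mathbb H}$. So $a_j=2^{j(\alpha+d/2)}\|h_j\|_2$ satisfies $\sum a_j^2\lesssim\|h\|_{\mathbb H}^2$. Use the second bound in (1) for $j\le i$ and the first for $j>i$. Together with (B.2), they give
$$\Big(\sum_{r_Q=2^{-i}}M_Q(h_j)^2\Big)^{1/2}\lesssim\begin{cases}2^{-(i-j)(l+1-\alpha-d/2)}a_j,&j\le i,\\ 2^{-(j-i)(\alpha-1)}a_j,&j>i.\end{cases}$$
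Both factors decay geometrically in $|i-j|$. Minkowski's and Young's inequalities yield $\sum_QM_Q(h)^2\lesssim\|h\|_{\mathbb H}^2$.

**Step 3: the second moment.** By (G3) we may assume that $F$ is built from copies of $Z$. Its pieces $F_j$ are smooth and stationary, with $\mathbb E|\nabla^mF_j(x)|^2\lesssim2^{2j(m-\alpha)}$ for each fixed $m$. By (B.1) and (G3), for every fixed $p$ and every cube $q$ of side at most $2^{-j}$,
$$\big\|\sup_q|\nabla^mF_j|\big\|_{L^p}\lesssim2^{j(m-\alpha)}.$$
Fix $p\ge2$ with $d/p<\alpha-1$, and let $r_Q=2^{-i}$. For $j\le i$, (1) gives $\|M_Q(F_j)\|_{L^p}\lesssim2^{-(i-j)(l+1-\alpha)}$. For $j>i$, split $Q$ into $2^{d(j-i)}$ cubes of side $2^{-j}$ and bound the maximum by the $\ell^p$ norm. This gives $\|M_Q(F_j)\|_{L^p}\lesssim2^{-(j-i)(\alpha-1-d/p)}$. Summing over $j$ completes the proof of Condition 1.

**Step 4: innovations.** Let $\psi$ be smooth, equal to one on $[-\frac12,\frac12]^d$, and supported in $(-1,1)^d$. Write $r=r_Q$ and $y=(x-x_Q)/r$, where $x_Q$ is the centre of $Q$. Put
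$$h_{Q,v}(x)=r^\nu\psi(y)\,v\quad\text{in case (Z)},\qquad h_{Q,v}(x)=\nabla_x\big[r^\nu\psi(y)\,v\cdot y\big]\quad\text{in case (C)}.$$
These maps have the required values and supports. For a fixed test function $\varphi\ne0$, the squared $H^{\nu+d/2}$ norm of $x\mapsto r^\nu\varphi(y)$ is a constant multiple of
$$\int|\hat\varphi(\omega)|^2(r^2+|\omega|^2)^{\nu+d/2}d\omega.$$
This is bounded above and below uniformly in $r\le1$. Hence $\|h_{Q,v}\|_{\mathbb H}\asymp|v|$.

At a side $r'\ge r$, boundedly many cubes $Q'$ meet $2Q$, and (1) gives $M_{Q'}(h_{Q,v})\lesssim(r/r')^{\alpha-1}|v|$. At a side $r'<r$, there are $O((r/r')^d)$ such cubes, and (1) gives $M_{Q'}(h_{Q,v})\lesssim(r'/r)^{l+1-\alpha}|v|$. The total is $O(|v|)$, since $\alpha>1$ and $l+1-\alpha>d$. ∎

### B.2 Proof of Lemma 2

On a unit dyadic cube $Q$, (2) reads $F=F_0+\xi$. By (P1), $F_0$ maps both $\{x\in Q:\det\nabla F_0(x)=0\}$ and any given null subset of $Q$ to null sets. The vector $-\xi$ has a density and is independent of $F_0$, so it almost surely avoids these images. Countably many such cubes cover $\mathbb R^d$. Finally, regular zeros are isolated and the zero set is closed, so it is locally finite. ∎

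### B.3 Proof of Lemma 3

For a tree $T$ put $U_T=(\sum_{Q\in T}M_Q(F)^2)^{1/2}$. By Condition 1, $\mathbb EU_T\le(C_0|T|)^{1/2}$, and $U_T$ is $C_0^{1/2}$-Lipschitz along $\mathbb H$. Let $a=(2^d+1)\ln2$. By (G1), outside an event of probability $e^{-a|T|-y}$,
$$U_T^2\le2C_0|T|+4C_0(a|T|+y).$$
A tree is determined by listing, in breadth-first order, which children of each of its cubes it contains. So there are at most $2^{2^dm}$ trees of size $m$. The union bound gives total probability at most $\sum_{m\ge1}2^{-m}e^{-y}=e^{-y}$. Take $C_1=C_0(2+4a)$. ∎

## C. Proofs of the lemmas in Section 4

### C.1 Proof of Lemma 4

Dividing by $\mu$, we may assume $\mu=1$. The sets
$$\Gamma_{P,s}=\{(y,P(y)):\lambda(\nabla P(y))\ge s\}\subset\mathbb R^{2d}$$
form one semialgebraic family, with $s$ and the coefficients of $P$ as parameters. Let $N_0,L_0$ be given by (P3). Take $s=2L_0+1$ and $c_*=s+1$.

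Every zero $y$ counted in the lemma has $(y,P(y))\in\Gamma_{P,s}$. Suppose two such zeros $y\ne y'$ give points of the same piece. Since $u-P$ is $1$-Lipschitz on the cube, $|P(y)-P(y')|\le|y-y'|$. The two points are therefore joined in $\Gamma_{P,s}$ by an arc $(\gamma,P\circ\gamma)$ of length at most $2L_0|y-y'|$. Along this arc $|(P\circ\gamma)'|\ge s|\gamma'|$. Thus $s|y-y'|\le2L_0|y-y'|$, a contradiction. Each piece accounts for at most one zero. ∎

### C.2 Proof of Lemma 5

By (P1), the left side equals
$$\int_{[0,1)^d\cap\{\lambda(\nabla u)>0\}}\Big(|\det\nabla u|+\frac{|\det\nabla u|}{\lambda(\nabla u)}\Big)\frac{dy}{(1+|u|)^{d+1}}.$$
The quotient $|\det\nabla u|/\lambda(\nabla u)$ is the product of the $d-1$ largest singular values. It is therefore at most the sum of the absolute values of the minors of order $d-1$, where the minor of order zero is $1$.

Expand the minors of $\nabla u=\nabla P+\nabla(u-P)$, and use $1+|P|\le(1+\sqrt dM)(1+|u|)$. The integrand is then at most
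$$C(1+M)^{2d+1}\sum_{|I|=|J|}\frac{|\det(\partial_JP_I)|}{(1+|P_I|)^{d+1}},$$
where $I,J$ range over subsets of $\{1,\dots,d\}$. The term with $I=J=\emptyset$ equals one.

For $|I|=|J|=j\ge1$, freeze the coordinates outside $J$ and apply (P1) to $y_J\mapsto P_I(y)$. By (P2), the integral of the corresponding term over $y_J$ is at most $l^j\int_{\mathbb R^j}(1+|v|)^{-d-1}dv<\infty$. The frozen coordinates range over a set of volume one. ∎

### C.3 Proof of Lemma 6

**Step 1: selection.** By Lemma 2, the zeros in $D$ are regular and finite in number. Examine them in order of non-decreasing scale. Keep $x$ if its sup-distance from every zero kept earlier exceeds $2\rho(x)$. The resulting set $X$ is separated.

Every zero $x\in D$ has some $x'\in X$ with $\rho(x')\le\rho(x)$ and $|x-x'|_\infty\le2\rho(x)$. Let $Q(x)$ be the dyadic cube of side $\rho(x)$ containing $x$. If $\rho(x)=1$, then $Q(x)\in\mathcal S$. Otherwise its parent $\hat Q$ has side $2\rho(x)$, so $x'\in3\hat Q$ and $\hat Q\in T(X)$. In both cases $Q(x)\in T^+(X)$.

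**Step 2: rough cubes.** Call $Q$ rough if $M_Q(F)>\kappa$. Starting from $T^+(X)$, repeatedly add all children of a rough cube that is already present. On $\Omega_y$, every tree $T$ reached in this way satisfies
$$|T|\le|T^+(X)|+2^d\kappa^{-2}C_1(|T|+y)=|T^+(X)|+\tfrac12(|T|+y).$$
The procedure therefore stops at a tree $T^*$ with $|T^*|\le2|T^+(X)|+y$.

**Step 3: counting.** Descend from $Q(x)$ through the cubes containing $x$, and stop at the first cube $q$ that is not rough. Then $q\in T^*$ and $r_q\le\rho(x)$. Hence
$$\sup_q\|\nabla(F-I_qF)\|\le\kappa r_q^{\alpha-1},\qquad\lambda(\nabla F(x))\ge c_*\kappa r_q^{\alpha-1}.$$
By Lemma 4, each $q$ receives at most $N_0$ zeros. So $N(D)\le N_0|T^*|$, and (3) finishes the proof. ∎

### C.4 Proof of Lemma 7

If $r_B=1$, then $B\in\mathcal S$ and $\rho(x)\le r_B$. If $r_B<1$, the parent $\hat B$ has some $x'\in X\cap3\hat B$, by maximality of $B$. Then $|x-x'|_\infty<4r_B$. Separation gives $\rho(x),\rho(x')<2r_B$, and since these numbers are dyadic, $\rho(x),\rho(x')\le r_B$. Thus $\hat B\in T(X)$. In both cases $B\in T^+(X)$ and $B\in T(X\cup\{x\})$.

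Adding $x$ changes only the terms of $W$ with $r\ge\rho(x)$. Each term with $r\le r_B$ increases by at most $4^d$. For $r>r_B$, the box $x'+[-2r,2r]^d$ is already present. The added volume is then at most $d(4r)^{d-1}|x-x'|_\infty$, so the term increases by at most $d4^dr_B/r$. Summing over $r$,
$$W(X\cup\{x\})-W(X)\le4^d\big(d+1+\log_2(r_B/\rho(x))\big).$$
By the choice of $\theta_0$, the exponential in the lemma is at most $C(r_B/\rho(x))^{\alpha-1}$.

If $\rho(x)=1$, this ratio equals one. Otherwise, maximality of $\rho(x)$ gives $\lambda(\nabla F(x))<c_*\kappa(2\rho(x))^{\alpha-1}$. Hence $(r_B/\rho(x))^{\alpha-1}\lesssim r_B^{\alpha-1}/\lambda(\nabla F(x))$. ∎

### C.5 Proof of Lemma 8

Scales, separation, entry cubes and weights make sense for any $C^1$ map $u$ in place of $F$. For a dyadic cube $Q\subset D$ define
$$Y_Q(u)=\sum_{\mathbf x:\ X\cap3Q=\emptyset,\ Q\in T^+(X)}w_\theta(\mathbf x),\qquad R_Q(u)=e^{-M_Q(u)}\sum_{x\in Q}\Big(1+\frac{r_Q^{\alpha-1}}{\lambda(\nabla u(x))}\Big).$$
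The first sum is over ordered separated $k$-tuples of zeros of $u$, and the second is over regular zeros of $u$.

**Step 1: the last zero.** Group the $(k+1)$-tuples by the entry cube of their last point. Lemma 7 gives
$$\Phi_{k+1}(\theta)\lesssim\sum_Q\mathbb E\big[Y_Q(F)R_Q(F)\big].\tag{C.1}$$

**Step 2: the innovation barely affects the earlier zeros.** Fix $Q$ and decompose $F$ as in (2). The maps $u$ and $u+h_{Q,v}$ have the same values and derivatives outside $3Q$. So the sums defining $Y_Q(u)$ and $Y_Q(u+h_{Q,v})$ run over the same tuples, with the same $W(X)$ and the same entry cubes. The entry cubes are distinct, so by Condition 2 the sum $\sum_iM_{B_i}$ changes by at most $C_0|v|$. Therefore
$$e^{-C_0|v|}Y_Q(F_0)\le Y_Q(F_0+h_{Q,v})\le e^{C_0|v|}Y_Q(F_0).\tag{C.2}$$

**Step 3: averaging over the innovation.** Let $p$ be the density of $\xi$. By the two-sided norm bound in Condition 2, $p\gtrsim1$ on the unit ball, and $e^{C_0|v|}p(v)\lesssim(1+|v|)^{-d-1}$. Since $h_{Q,v}$ is constant on $Q$, we have $M_Q(F)=M_Q(F_0)=:M$.

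Write $Q=x_0+r[0,1)^d$ and $u(y)=r^{-\alpha}F_0(x_0+ry)$. The zeros of $F$ in $Q$ correspond to the solutions of $u(y)=-\xi$, and $\nabla u=r^{1-\alpha}\nabla F$ there. Let $P$ be the same rescaling of $I_QF_0$. Then $\|\nabla(u-P)\|\le M$ on the unit cube. Also $|u-P|\le\sqrt dM$, because $u-P$ vanishes on $A$. Lemma 5 and the upper bound in (C.2) give
$$\mathbb E\big[Y_Q(F)R_Q(F)\mid F_0\big]\lesssim Y_Q(F_0)\,e^{-M}(1+M)^{2d+1}\lesssim Y_Q(F_0).$$
The lower bound in (C.2) gives $Y_Q(F_0)\lesssim\mathbb E[Y_Q(F)\mid F_0]$. Thus
$$\mathbb E[Y_Q(F)R_Q(F)]\lesssim\mathbb EY_Q(F),$$
uniformly in $Q$, $k$ and $\theta$.

**Step 4: iteration.** A given $k$-tuple appears in $Y_Q$ for at most $|T^+(X)|$ cubes $Q$. By (C.1), (3) and the inequality $W\le\eta^{-1}e^{\eta W}$,
$$\Phi_{k+1}(\theta)\lesssim\mathbb E\sum_{\mathbf x}W(X)w_\theta(\mathbf x)\le\eta^{-1}\Phi_k(\theta+\eta).$$
Applying this $k$ times with $\eta=\theta_0/(2k)$ gives $\Phi_k(\theta_0/2)\le(Ck)^k\Phi_0(\theta_0)$. ∎

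## D. Proofs of the results in Section 5

### D.1 Proof of Theorem 1

Fix an integer $k\ge n$. The entry cubes of an ordered separated $j$-tuple are distinct members of $T(X)$. On $\Omega_k$, the Cauchy–Schwarz inequality and (3) give
$$\sum_{i=1}^jM_{B_i}(F)\le\big(jC_1(W(X)+k)\big)^{1/2}\le\frac{\theta_0}4\big(W(X)+k\big)+\frac{C_1j}{\theta_0}.$$
Each separated set of size $j$ has $j!\ge(j/e)^j$ orderings. Since $n\le k$, Lemma 8 yields a constant $C_2$ such that
$$\mathbb E\Big[\mathbf 1_{\Omega_k}\sum_{X\text{ separated},\ |X|=j}e^{\theta_0W(X)/4}\Big]\le e^{C_2(j+k)}\qquad(j\ge0).\tag{D.1}$$

Let $p_1=\lceil e^{2C_2+1}\rceil$. A separated set of size at least $p_1k$ has at least $\binom{p_1k}k\ge p_1^k$ subsets of size $k$, and all of them are separated. Apply (D.1) with $j=k$ and Markov's inequality. The probability that $\Omega_k$ holds and such a set exists is at most $e^{-k}$.

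Next consider the event that $\Omega_k$ holds and some separated $X$ has $|X|<p_1k$ and $W(X)\ge p_2k$. Summing (D.1) over $j<p_1k$ bounds its probability by
$$p_1k\exp\big(C_2(p_1+1)k-\theta_0p_2k/4\big).$$
This is at most $e^{-k}$ for a sufficiently large constant $p_2$.

By Lemma 3, with probability at least $1-3e^{-k}$, the event $\Omega_k$ holds and every separated set has $W(X)<p_2k$. Lemma 6 then gives $N(D)\le Ck$. Take $k=\lceil n+t\rceil$. ∎

### D.2 Proof of Theorem 2

The upper tail follows from Lemma 1 and Theorem 1. For the lower tail, divide one unit cube into $r^{-d}$ dyadic cubes $q$ with centres $x_q$, where $t\le r^{-d}\le2^dt$. For a smooth $\chi$ supported in $\{|y|<\frac12\}$, put
$$u(x)=r^\nu\sum_q\chi\big((x-x_q)/r\big).$$
The supports are disjoint, so $\|u\|_{H^j}^2\lesssim r^{2\nu-2j}$ for each fixed integer $j\ge0$. Interpolation gives $\|u\|_{H^{\nu+d/2}}^2\lesssim r^{-d}$.

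**Case (C).** Take $\chi(0)=1$ and $\chi=-1$ on $\{|y|=\frac14\}$. Add to $u$ a fixed test function equal to $\tau$ on the unit cube. By (G2)–(G4), with probability at least $\exp(-Cr^{-d})$ we have $|f-u|<r^\nu$ on that cube. Then $f(x_q)>\tau$, while $f<\tau$ on the sphere of radius $r/4$ about $x_q$. Each of the corresponding balls contains the closure of a component of $\{f>\tau\}$, and hence a local maximum.

**Case (Z).** Take $\chi$ vector-valued, with $\chi(y)=4y$ on $\{|y|=\frac14\}$. In the same way, $|F-u|<r^\nu$ on the cube with probability at least $\exp(-Cr^{-d})$. Then $F$ points outward on each sphere. By Brouwer's theorem it vanishes in each ball.

Integrating the upper tail gives $\|N(D)\|_{L^p}\lesssim n+p$. The lower tail with $t=1$, applied to each unit cube, gives $\mathbb EN(D)\ge e^{-C}n$. With $t=p$ it gives $\|N(D)\|_{L^p}\ge e^{-C}p$. ∎

### D.3 Proof of Corollary 1

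The set in question is a $C^1$ submanifold. By Crofton's formula [12], $V\le C\int N_\Pi\,\pi(d\Pi)$. Here $\pi$ is a probability measure on the affine $m$-planes meeting the cube, and $N_\Pi$ counts the zeros of $G$ in $\Pi\cap(0,1)^d$.

The restriction of $G$ to $\Pi$ falls under case (Z) in dimension $m$, with constants independent of $\Pi$. Theorem 2 gives $\sup_\Pi\mathbb Ee^{c'N_\Pi}<\infty$ for some $c'>0$. Jensen's inequality completes the proof. ∎

### D.4 Proof of Lemma 9

**Step 1: Lipschitz functionals.** Let $h\in H^{\nu+d/2}$. Apply (B.2) with $i=0$ to the derivatives of order at most two of the frequency pieces of $h$. Summing over the pieces, which is possible since $\nu>2$, gives
$$\sum_z\|h(bz+\cdot)\|_{C^2(\Lambda)}^2\lesssim\|h\|_{H^{\nu+d/2}}^2.$$
So if $G'$ is Lipschitz on $C^2(\Lambda)$, then $\sum_{z\in I}G'(f_z)$ is $O(|I|^{1/2})$-Lipschitz along the Cameron–Martin space of $f$. By (G1), it exceeds its mean by $\varepsilon|I|/3$ with probability at most $e^{-c|I|}$. The same holds for the opposite deviation.

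**Step 2: envelopes.** For $m,p>0$ put
$$\underline G(g)=\inf_{g'}\big\{G(g')\wedge m+p\|g-g'\|_{C^2}\big\},\qquad\overline G(g)=\sup_{g'}\big\{G(g')\wedge m-p\|g-g'\|_{C^2}\big\}.$$
These functionals are $p$-Lipschitz, and $0\le\underline G\le G\wedge m\le\overline G\le m$. As $p\to\infty$, $\underline G$ tends to $G\wedge m$ at points of lower semicontinuity, and $\overline G$ does so at points of upper semicontinuity. In particular $G(f_0)$ is measurable in either case, and it is integrable by Theorem 2.

For (a), choose $m$ and then $p$ so that $\mathbb E\underline G(f_0)\ge\mathbb EG(f_0)-\varepsilon/3$, and apply Step 1.

**Step 3: crowded blocks.** For (b), use $G\le\overline G+(N_\Lambda-m)_+$. If $\sum_{z\in I}(N_\Lambda(f_z)-m)_+>\varepsilon|I|/3$, then the blocks indexed by some non-empty $J\subset I$ contain more than $m|J|+\varepsilon|I|/3$ critical points in total. Theorem 1 gives $\Pr(N(D)>y)\le3e^{n-y/C}$ for all $y\ge0$, and here $n=b^d|J|$. Summing over $J$ bounds the probability by
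$$3e^{-\varepsilon|I|/(3C)}\big(1+e^{b^d-m/C}\big)^{|I|}.$$
For large $m$ this is at most $3e^{-\varepsilon|I|/(6C)}$. Fix such an $m$, choose $p$ with $\mathbb E\overline G(f_0)\le\mathbb EG(f_0)+\varepsilon/3$, and apply Step 1 to $\overline G$. ∎

### D.5 Proof of Theorem 3

**Step 1: general position.** By Lemma 2, almost surely the critical points of $f$ in $\Lambda$ are non-degenerate, finite in number, and interior. None of them has value $\tau$. To see this, write $f=f'+\zeta h$, where $h$ is a test function equal to one on $\Lambda$ and $\zeta$ is a non-degenerate Gaussian variable independent of $f'$. The critical points in $\Lambda$ do not depend on $\zeta$, and their values are shifted by $\zeta$.

By the implicit function theorem, the critical points of any $g$ sufficiently close to $f_0$ in $C^2(\Lambda)$ correspond one-to-one to those of $f_0$, and lie close to them. So $N_\Lambda$ is almost surely continuous at $f_0$. Lemma 9 with $b=1$ and $G=N_\Lambda$ proves the upper bound for critical points, with $\mu=\mathbb EN([0,1)^d)$.

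**Step 2: local counts of components.** For $g\in C^2(\Lambda)$, consider the components of $\{x\in\Lambda:g(x)>\tau\}$. Let $G^-(g)$ count those whose closure avoids $\partial\Lambda$. Let $G^+(g)$ count those containing an interior critical point. Then $G^-\le G^+\le N_\Lambda$.

Since $\tau$ is a regular value of $f_0$, the components counted by $G^-(f_0)$ have disjoint neighbourhoods in the interior of $\Lambda$, on whose boundaries $f_0<\tau$. For $g$ close to $f_0$, each neighbourhood contains a component counted by $G^-(g)$. Thus $G^-$ is almost surely lower semicontinuous at $f_0$.

If two critical points of $f_0$ are joined by a path in $\{f_0>\tau\}\cap\Lambda$, then the corresponding critical points of a nearby $g$ are joined in $\{g>\tau\}\cap\Lambda$. Critical points below level $\tau$ stay below it. Thus $G^+$ is almost surely upper semicontinuous at $f_0$.

**Step 3: the boundary error.** Let $E$ be a component counted by $G^+(f_0)$ but not by $G^-(f_0)$. Let $x$ maximize $f$ on $\overline E\cap\partial\Lambda$. We claim that $x$ is a local maximum of $f|_{\partial\Lambda}$ and that $x$ determines $E$.

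If $f(x)>\tau$, then $E$ contains a relative neighbourhood of $x$ in $\Lambda$, and the claim follows. If $f(x)=\tau$, then $E$ avoids $\partial\Lambda$, so it is a component of $\{f>\tau\}$ in $\mathbb R^d$. As $\nabla f(x)\ne0$, some neighbourhood $U$ of $x$ meets $\{f>\tau\}$ in a connected set, which must lie in $E$. So $f\le\tau$ on $U\cap\partial\Lambda$, and the claim follows again.

Such an $x$ is a vertex of $\Lambda$ or a critical point of the restriction of $f$ to an open face. Applying Theorem 2 to the faces gives
$$0\le\mathbb EG^+(f_0)-\mathbb EG^-(f_0)\le Cb^{d-1},\tag{D.2}$$
with $C$ independent of $b$.

**Step 4: conclusion.** Let $I^-$ index the $\lfloor L/b\rfloor^d$ blocks contained in $[0,L]^d$, and let $I^+$ index the $\lceil L/b\rceil^d$ blocks covering it. Every component counted by $N_L$ contains a local maximum, which almost surely lies in the interior of a block. Hence
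$$\sum_{z\in I^-}G^-(f_z)\le N_L\le\sum_{z\in I^+}G^+(f_z).$$
Take expectations and let $L\to\infty$, then $b\to\infty$. By (D.2), the limit $\mu$ exists, and
$$b^{-d}\mathbb EG^-(f_0)\le\mu\le b^{-d}\mathbb EG^+(f_0)\qquad\text{for every }b.$$
Fix $b$ so that the two outer terms differ by less than $\varepsilon/2$. Lemma 9(a) for $G^-$ and Lemma 9(b) for $G^+$, with $\varepsilon b^d/4$ in place of $\varepsilon$, give the upper bound for components.

For both counts, the lower tail bound of Theorem 2 with $t=1$ gives $\mu>0$. The same bound with $t=(\mu+\varepsilon)L^d+1$ gives the lower bound $e^{-CL^d}$. ∎
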